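# Tsunami Solitons on Arbitrary Disorder and Classification of Isodispersive Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct multi-tsunami solutions of Takahashi's integrable system on every bounded irregular background with a superconducting gap. These backgrounds contain two arbitrary functions and need not be reflectionless. The solutions are globally bounded, and their long-time behavior is determined uniformly in space. Each front turns back exactly once and rotates the phase of the pair potentials by an angle independent of the disorder. On an ergodic background its speed is fixed by a Lyapunov exponent, so Anderson localization stalls the tsunamis near the gap edge. We also classify the multi-tsunami phases by a polynomial invariant of the Lax operator. For uniform backgrounds, this gives a one-to-one parametrization and a local criterion for the quasiperiodic isodispersive phases, and shows that no averaged local conserved density distinguishes them from uniform states.

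---

Exact solitons on nonuniform backgrounds have mostly been studied for periodic and finite-gap backgrounds [1–3]. Commutation methods can insert an eigenvalue into a much more general potential [4,5], but a random profile is normally not at rest under an integrable flow. Takahashi [6] recently found an exception. His system has *irregular* stationary solutions containing arbitrary functions, and *tsunami solitons*, which are steps that advance and then turn back.

The explicit tsunamis of Ref. [6] run over a uniform state with finitely many reflectionless bumps, the Korteweg–de Vries (KdV) rocks. They leave quasiperiodic states, named *isodispersive phases*, whose characterization was posed there as an open problem. In this Letter we remove the restriction on the background and solve that problem for finitely many solitons. The results are labeled (I)–(IV).

With $\partial=\partial_x$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, the system of Ref. [6] is

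$$iL_t=[L,M],\tag{1}$$

$$L=-\sigma_3\partial^2+\{\partial,\xi\sigma_+-\xi^*\sigma_-\}-u\sigma_3+v+q\sigma_++q^*\sigma_-,\tag{2}$$

$$M=-\partial^2-u+2|\xi|^2+v\sigma_3+2(\xi_x\sigma_++\xi_x^*\sigma_-).\tag{3}$$

Here $L$ is a Bogoliubov–de Gennes operator, $u,v$ are real, and $q,\xi$ are the $s$- and $p$-wave pair potentials. We call a potential $\mathbf q=(u,v,q,\xi)$ *bounded* if it is smooth and bounded together with each $x$-derivative. Then $L$ is self-adjoint on $H^2(\mathbb R)$.

Fix $\Delta>0$. By an *irregular background* we mean a bounded potential satisfying

$$L^2-M^2=\Delta^2.\tag{4}$$

For any potential, direct multiplication shows that $L^2-M^2$ has order at most one. Hence the formal pseudodifferential root

$$R=(L^2-\Delta^2)^{1/2}=-\partial^2+\cdots$$

equals $M+O(\partial^{-1})$, and Eq. (4) says exactly that $R$ is a differential operator. The root is unique, so it is formally self-adjoint and commutes with $L$. An irregular background is therefore stationary. Moreover, $L^2\ge\Delta^2$, so $L$ has no spectrum in the gap $(-\Delta,\Delta)$.

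The coefficient of $\partial$ in Eq. (4) gives $\operatorname{Im}(\xi q^*)=\operatorname{Im}(\xi^*\xi_x)=0$ and $q_x=2v\xi$. At a zero of $\xi$, Eq. (4) gives $|q|^2=\Delta^2+|\xi_x|^2$. Thus $q$ and $\xi$ have no common zero, and they share one constant phase modulo $\pi$. After this phase is rotated away, Eq. (4) is equivalent to stationarity together with

$$q^2+4u\xi^2-4\xi^4+2\xi\xi_{xx}-\xi_x^2=\Delta^2.\tag{5}$$

If $\inf|\xi|>0$, the real bounded functions $\xi,q$ are arbitrary and determine $u,v$. This is the irregular family of Ref. [6]. There is also the branch

$$\mathbf q=(u(x),0,\Delta,0),\qquad M=H:=-\partial^2-u(x),\tag{6}$$

with arbitrary $u$. On this branch, Eq. (4) is the identity behind Anderson's theorem on dirty superconductors [7].

Let us first collect the linear facts that replace explicit plane waves. Below, $c$ and $\nu$ denote positive constants independent of $x$ and $t$. We use the standard interpolation estimate

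$$\sup_{[x-1,x]}|f^{(n)}|^2\le c_n\int_{x-1}^x|f|^2.\tag{7}$$

It holds for solutions of any linear ordinary differential system with bounded coefficients and a constant invertible leading coefficient.

Let $L$ have any bounded potential, and let the real number $\epsilon$ lie outside its spectrum. Denote by $S_\epsilon$ the four-dimensional solution space of $Lf=\epsilon f$, and by $S^\pm_\epsilon$ the solutions square integrable near $\pm\infty$. Let $\chi$ be a smooth step from $0$ to $1$. For $f\in S_\epsilon$, put $r=(L-\epsilon)^{-1}[L,\chi]f$. Then $\chi f-r\in S^-_\epsilon$ and $(1-\chi)f+r\in S^+_\epsilon$. Since $\epsilon$ is not an eigenvalue, $S_\epsilon=S^+_\epsilon\oplus S^-_\epsilon$.

The Wronskian form $\int f^\dagger[L,\chi]g\,dx$ is nondegenerate and vanishes on each summand. The summands are therefore two-dimensional and dual to each other. A formally self-adjoint differential operator $A$ that has bounded coefficients and commutes with $L$ preserves both. It is also symmetric for this form, because $[A,[L,\chi]]=[L,[A,\chi]]$. We obtain a *division rule*:

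*If such an $A$ annihilates $S^+_\epsilon$, then $A(L-\epsilon)^{-1}$ is a differential operator.*

Indeed, $A$ annihilates all of $S_\epsilon$ by duality. Its remainder on right division by $L-\epsilon$ has order at most one and annihilates solutions with arbitrary Cauchy data, so the remainder is zero.

Now take distinct energies $\epsilon_1,\dots,\epsilon_N$ outside the spectrum and nonzero seeds $w_j\in S^-_{\epsilon_j}$. Put $W=(w_1,\dots,w_N)$, $G=\int_{-\infty}^xW^\dagger W$, and $g_j=G_{jj}$. Then

$$\begin{gathered}|w_j^{(n)}|^2\le c_ng_j,\qquad g_j(y)\le ce^{-\nu(x-y)}g_j(x)\quad(y\le x),\\ c^{-1}\operatorname{diag}(g_j)\le G\le c\operatorname{diag}(g_j),\end{gathered}\tag{8}$$

with constants independent of the choice of seeds.

The first bound follows from Eq. (7). For the second, cut off $w_j$ smoothly between $x-1$ and $x$. The boundedness of $(L-\epsilon_j)^{-1}$ and Eq. (7) give $g_j(x-1)\le c[g_j(x)-g_j(x-1)]$, which we iterate. For the third, let $f=\sum_j\alpha_jw_j$. It solves $\prod_j(L-\epsilon_j)f=0$, and $\alpha_jw_j=P_j(L)f$ with a Lagrange interpolation polynomial $P_j$. Hence

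$$|\alpha_j|^2g_j(x)\le c\int_{x-1}^x|\alpha_jw_j|^2\le c'\int_{x-1}^x|f|^2\le c'\alpha^\dagger G\alpha .$$

The upper bound on $G$ is the Cauchy–Schwarz inequality.

Next, we recall the Zakharov–Shabat (ZS) dressing [6,8] in its binary Darboux form [5,9]. For $C=1$ or $C=0$, set

$$\Omega=C\mathbf 1_N+G,\qquad \tilde W=W\Omega^{-1},\qquad D=1-\tilde W\partial^{-1}W^\dagger .$$

We write $\mathcal D$ for $D$ acting on functions, with $\partial^{-1}=\int_{-\infty}^x$. The rule $\partial^{-1}h_x\partial^{-1}=h\partial^{-1}-\partial^{-1}h$ gives $D^{-1}=1+W\partial^{-1}\tilde W^\dagger=D^\dagger$.

Let a subscript minus denote the part of negative order. For a formally self-adjoint differential operator $A$, integration by parts gives

$$(\partial^{-1}W^\dagger AW\partial^{-1})_-=Z\partial^{-1}-\partial^{-1}Z^\dagger,\qquad Z=\int_{-\infty}^xW^\dagger(AW).$$

Multiplying out, we obtain the known formula (cf. Ref. [9])

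$$(DAD^{-1})_-=F\partial^{-1}\tilde W^\dagger-\tilde W\partial^{-1}F^\dagger,\qquad F=\mathcal DAW.\tag{9}$$

It also holds for $A=i\partial_t$, because then $Z-Z^\dagger=i\Omega_t$. The calculation is equally valid for the integral operators.

Since $\mathcal DW=C\tilde W$, Eq. (9) vanishes for $A=L$. Thus $\tilde L=DLD^{-1}$ is a differential operator. Comparing integral kernels in $\tilde LD=DL$ shows that the columns of $\tilde W$ satisfy $\tilde L\tilde w_j=\epsilon_j\tilde w_j$. Comparing coefficients shows that $\tilde L$ has the form (2), with the fields given in Ref. [6]:

$$\begin{aligned}\tilde\xi&=\xi+K_{12},\\ \tilde q&=q+2\xi(K_{11}-K_{22})-2K_{12}K_{22}+(K_x-K_y)_{12},\\ \tilde u&=u+2|\tilde\xi|^2-2|\xi|^2+(\ln\det\Omega)_{xx},\\ \tilde v&=v+\operatorname{tr}\sigma_3(K_x+K_y).\end{aligned}\tag{10}$$

Here $K(x,y)=-\tilde W(x)W(y)^\dagger$ is evaluated at $y=x$ after differentiation. If $L$ solves Eq. (1) and $(M+i\partial_t)W=0$, then Eq. (9) and $\tilde R=DRD^{-1}$ give $D(M+i\partial_t)D^{-1}=\tilde M+i\partial_t$. Hence Eq. (10) also solves Eq. (1).

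The corrections in Eq. (10) and their derivatives are polynomials in the background fields and in the matrices $W^{(m)}\Omega^{-1}W^{(n)\dagger}$. Rescale the $j$th seed by $(C+g_j)^{-1/2}$. By Eq. (8), the rescaled $W^{(m)}$, $\Omega$, and $\Omega^{-1}$ are bounded. The new potential is therefore bounded, uniformly in the seeds.

We call the result of the $C=0$ dressing a *phase*. This dressing has three further properties.

1. It depends only on the span of $W$. Block inversion of $G$ shows that it can be performed one seed at a time. The equation $\mathcal Df=0$ holds exactly on that span, since it implies that $G^{-1}\int_{-\infty}^xW^\dagger f$ is constant.
2. Equation (8) gives $|K(x,y)|\le ce^{-\nu(x-y)/2}$ for $y\le x$, so $\mathcal D$ is bounded on $L^2$. Using $\int_x^\infty\tilde W^\dagger\tilde W=G^{-1}$, one integration by parts gives $\mathcal D^*\mathcal D=\mathcal D\mathcal D^*=1$. Thus $\tilde L$ and $L$ have the same spectrum.
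3. Its inverse $\mathcal D^*=1-W\int_x^\infty\tilde W^\dagger$ is the *mirror dressing*, that is, the same construction from $+\infty$ with seeds $\tilde w_j\in S^+_{\epsilon_j}(\tilde L)$. All statements above have mirror versions.

Now, let us construct the tsunamis on an arbitrary real irregular background. Parametrize distinct gap energies by

$$\epsilon_j+i\Gamma_j=\Delta e^{i\theta_j},\qquad 0<\theta_j<\pi .$$

On the two-dimensional space $S^-_{\epsilon_j}$, the real operator $M$ satisfies $M^2=-\Gamma_j^2$. This space therefore has a basis $\phi_j,\phi_j^*$ with $M\phi_j=-i\Gamma_j\phi_j$. We take the seeds

$$w_j=a_je^{\Gamma_jt}\phi_j+b_je^{-\Gamma_jt}\phi_j^*,\qquad a_jb_j\ne0,\tag{11}$$

which satisfy $(M+i\partial_t)w_j=0$. Each $g_j$ increases strictly in $x$ from $0$ to $\infty$, so $g_j(X_j(t),t)=1$ defines a unique *front* $X_j(t)$.

For $J\subset\{1,\dots,N\}$, let $\mathbf q_J^+$ and $\mathbf q_J^-$ be the phases generated by $\{\phi_j\}_{j\in J}$ and $\{\phi_j^*\}_{j\in J}$, respectively. The empty set gives the original background.

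**(I)** *Equations (10) and (11) with $C=1$ define a solution on the whole $(x,t)$ plane, bounded with all derivatives. The front $X_j$ is even about $t_j=(2\Gamma_j)^{-1}\ln|b_j/a_j|$ and strictly decreasing in $|t-t_j|$. With $J=\{j:X_j(t)<x\}$ and $\pm t\ge0$,*

$$|\tilde{\mathbf q}(x,t)-\mathbf q_J^\pm(x)|\le c\sum_{j=1}^N\left(e^{-\nu|x-X_j(t)|}+e^{-2\Gamma_j|t|}\right).\tag{12}$$

*Each $\mathbf q_J^\pm$ is an irregular background with the same $\Delta$ and the same spectrum. Its pair potentials are real multiples of $\exp(\mp i\sum_{j\in J}\theta_j)$.*

Existence and boundedness were shown above. With $h_j=\int_{-\infty}^x|\phi_j|^2$, we have

$$g_j=2|a_jb_j|\,h_j(x)\cosh2\Gamma_j(t-t_j)+2\operatorname{Re}\left(a_jb_j^*\int_{-\infty}^x\phi_j^T\phi_j\right),\tag{13}$$

which proves the statement about $X_j$.

To derive Eq. (12), we use the rescaled matrices. For $j\notin J$, the $j$th column of $W^{(m)}$ and the off-diagonal entries in the $j$th row of $\Omega$ are $O(g_j^{1/2})$. By block inversion, deleting this seed changes the fields by $O(g_j)$. For $j\in J$, replacing $C=1$ by $C=0$ changes them by $O(g_j^{-1})$. By Eq. (8), both errors are $O(e^{-\nu|x-X_j|})$.

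What remains is a phase, which is unaffected by the normalization of its seeds. Since $\phi_j$ and $\phi_j^*$ have equal moduli, as do their derivatives, dropping the smaller term of Eq. (11) costs $O(e^{-2\Gamma_j|t|})$ uniformly in $x$. This proves Eq. (12).

If the seeds are eigenfunctions of $M$, then $\mathcal DMW=0$. By Eq. (9), $\tilde R=DMD^{-1}$ is differential, so $\mathbf q_J^\pm$ is irregular.

It suffices to compute the rotation for one seed $\phi=(\varphi_1,\varphi_2)^T$. Eliminating second derivatives between $L\phi=\epsilon\phi$ and $M\phi=-i\Gamma\phi$ gives

$$\begin{aligned}2\xi\varphi_{2,x}+(q-\xi_x)\varphi_2&=(\Delta e^{i\theta}+2\xi^2)\varphi_1,\\ 2\xi\varphi_{1,x}-(q+\xi_x)\varphi_1&=-(\Delta e^{-i\theta}-2\xi^2)\varphi_2 .\end{aligned}$$

The equation for $M$ also gives $\operatorname{Im}(\phi^\dagger\phi_x)=\Gamma h$. Multiply the two lines by $\varphi_2^*$ and $\varphi_1^*$, respectively, and add their imaginary parts. The result is $\xi h\sin\theta=\operatorname{Im}(e^{i\theta}\varphi_1\varphi_2^*)$. Since $\tilde\xi=\xi-\varphi_1\varphi_2^*/h$, the function $e^{i\theta}\tilde\xi$ is real. This fixes the common phase unless $\tilde\xi\equiv0$.

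In that exceptional case, the kernels in $\tilde MD=DM$ give $\tilde M\tilde w=i\Gamma\tilde w$. Together with $\tilde L\tilde w=\epsilon\tilde w$, this yields $\tilde q\varphi_2=\Delta e^{-i\theta}\varphi_1$. Hence $e^{i\theta}\tilde q|\varphi_2|^2=\Delta\xi h$ is real, and the conclusion is the same. The case of $\phi^*$ follows by conjugation, which completes the derivation of (I).

Every front is thus a true step between two different stationary states. The disorder enters its trajectory through $h_j$.

**(II)** *Let the background be a stationary ergodic process with deterministic bounds on all derivatives. Let $\gamma(\epsilon_j)=\frac12\mathbb E[h_{j,x}/h_j]>0$, which is the Lyapunov exponent of $\phi_j$. Then, almost surely,*

$$\lim_{|t|\to\infty}\frac{X_j(t)}{|t|}=-V_j,\qquad V_j=\frac{\Gamma_j}{\gamma(\epsilon_j)}.\tag{14}$$

Indeed, $h_{j,x}/h_j$ does not depend on the normalization of $\phi_j$. It is therefore a stationary process, and it is bounded by Eq. (8). Birkhoff's theorem gives $x^{-1}\ln h_j\to2\gamma$ as $x\to\pm\infty$, and Eq. (8) gives $2\gamma\ge\nu$. Equation (13) implies $\ln h_j(X_j)=-2\Gamma_j|t|+O(1)$, which proves Eq. (14). The speed does not depend on the other tsunamis. Lyapunov exponents also govern reaction–diffusion fronts in random media [10], where the speed is selected by a variational formula.

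To illustrate these results, consider the dirty superconductor (6). Here $\phi=\psi\,(1,e^{i\theta})^T/\sqrt2$, where $H\psi=-i\Gamma\psi$ and $\psi$ decays at $-\infty$. Substituting into Eq. (10) and using $\operatorname{Im}(\psi^*\psi_x)=\Gamma h$, we find the state to the right of one front:

$$q^\pm=\epsilon e^{\mp i\theta},\qquad v^\pm=0,\qquad \xi^\pm=-e^{\mp i\theta}\frac{h_x}{2h}.\tag{15}$$

The $s$-wave amplitude drops from $\Delta$ to exactly $|\epsilon|$, whatever $u(x)$ is.

For ergodic $u$, the exponent $\gamma(\epsilon)$ equals the Lyapunov exponent $\gamma_H(i\Gamma)$ of $H$. The Thouless formula [11,12] states that, for every complex $z$,

$$\gamma_H(z)=\operatorname{Re}\sqrt{-z}+\int\ln|z-E|\,d(\mathcal N-\mathcal N_0)(E),$$

where $\mathcal N$ and $\mathcal N_0$ are the integrated densities of states of $H$ and $-\partial^2$. Subtracting its value at $z=0$, we obtain

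$$\frac{\Gamma}{V}=\frac1\ell+\frac12\int\ln\left(1+\frac{\Gamma^2}{E^2}\right)d\mathcal N(E).\tag{16}$$

Here $\ell=1/\gamma_H(0)$ is the normal-state localization length at the Fermi level. If $\ell<\infty$, then $V\le\Gamma\ell$, and $V/\Gamma\to\ell$ at the gap edge $\Gamma\to0$. In the clean system $u=u_0>0$, the speed tends instead to the Fermi velocity $2\sqrt{u_0}$. Localization therefore brings the gap-edge tsunamis to rest.

We now turn to the classification of phases. At a fixed time, the $C=1$ solution approaches the $C=0$ solution as $x\to+\infty$. The latter depends only on the background and the lines $\mathbb Cw_j\subset S^-_{\epsilon_j}$. We call a line *mixed* if it is not an eigenline of $M$. Mixed lines are labeled by $z_j=b_j/a_j\in\mathbb C\setminus\{0\}$.

For any potential, the polynomials $p$ for which $p(L)R$ is differential form an ideal. Let $p_L$ be its monic generator, or zero if the ideal is zero. The irregular backgrounds are exactly the bounded potentials with $p_L=1$.

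**(III)** *Let $p(\lambda)=\prod_{j=1}^N(\lambda-\epsilon_j)$ have distinct zeros in the gap. The $C=0$ dressing is a bijection from the data*

$$(\text{irregular background};\ \text{mixed lines in }S^-_{\epsilon_1},\dots,S^-_{\epsilon_N})$$

*onto the bounded potentials for which $p_{\tilde L}=p$ and no $\epsilon_j$ belongs to the spectrum of $\tilde L$.*

Start from such data. The spectral condition holds by unitarity. Since $p(L)MW=0$, Eq. (9) shows that $p(\tilde L)\tilde R$ is differential. For $p_j=p/(\lambda-\epsilon_j)$, it gives

$$\big(p_j(\tilde L)\tilde R\big)_-=p_j(\epsilon_j)\left(f_j\partial^{-1}\tilde w_j^\dagger-\tilde w_j\partial^{-1}f_j^\dagger\right),\qquad f_j=\mathcal DMw_j.\tag{17}$$

Here $0\ne\tilde w_j\in S^+_{\epsilon_j}(\tilde L)$ and $f_j\in S^-_{\epsilon_j}(\tilde L)$. Moreover, $f_j\ne0$ exactly when the $j$th line is mixed.

The kernel of Eq. (17) obeys a second-order differential equation in its second variable, so the formal operator determines it. This kernel is nonzero for every $j$, and hence $p_{\tilde L}=p$. It also determines the span of $f_j$ and $\tilde w_j$, whose intersection with $S^+_{\epsilon_j}(\tilde L)$ is $\mathbb C\tilde w_j$. The mirror dressing by these lines recovers $L$ and the lines $\mathbb Cw_j$. The map is thus injective.

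Conversely, let $\tilde L$ satisfy the stated conditions. The differential operator $\tilde A=p(\tilde L)\tilde R$ obeys

$$\tilde A^2=p(\tilde L)^2(\tilde L^2-\Delta^2).\tag{18}$$

It is nilpotent on $S^+_{\epsilon_j}(\tilde L)$. It is nonzero there, by the division rule and the minimality of $p$. Choose a basis $y_j,r_j$ of this space with $\tilde Ay_j=0$ and $\tilde Ar_j=y_j$.

Also choose a solution of $(\tilde L-\epsilon_j)s_j=y_j$ that is square integrable near $+\infty$. It is obtained by continuing $(\tilde L-\epsilon_j)^{-1}(\chi y_j)$ from that end. Then $\tilde As_j\in S^+_{\epsilon_j}(\tilde L)$. The double zero in Eq. (18) gives $\tilde A^2s_j=0$, so $\tilde As_j\in\mathbb Cy_j$.

Apply the mirror dressing $\mathcal E$ with seeds $y_1,\dots,y_N$. It yields a bounded potential $L$ with the same spectrum. Since $\tilde Ay_j=0$, the transformed operator $A=p(L)R$ is differential. The kernel of $\mathcal E$ is the span of the $y_j$. Consequently, $\mathcal Er_j$ and $\mathcal Es_j$ form a basis of $S^+_{\epsilon_j}(L)$, and $A$ annihilates both. By the division rule,

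$$R=\sum_j\frac{A(L-\epsilon_j)^{-1}}{p'(\epsilon_j)}$$

is differential, so $L$ is irregular. Inverting $\mathcal E$ exhibits $\tilde L$ as a phase over $L$. Its lines are mixed by Eq. (17) and the minimality of $p$. This proves (III).

Each phase thus belongs to a commuting pair with the nodal spectral curve $\mu^2=p(\lambda)^2(\lambda^2-\Delta^2)$. The general theory of commuting operators, and examples with $2\times2$ coefficients, are given in Refs. [13–15]. Darboux transformations of higher-rank scalar pairs were studied in Ref. [16]. Result (III) identifies all bounded operators of the form (2) for this $p$, with no spectrum at the nodes.

Finally, we specialize to the problem posed in Ref. [6]. Fix $u_0>0$. The uniform states with dispersion relation $\lambda^2=(k^2-u_0)^2+\Delta^2$ form the torus

$$T:\quad v=0,\quad u=u_0+2|\xi|^2,\quad \operatorname{Im}(\xi q^*)=0,\quad |q|^2+4u_0|\xi|^2+4|\xi|^4=\Delta^2 .$$

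They are irregular, with $M=-\partial^2-u_0$. An *isodispersive phase* is the asymptotic state at $x\to+\infty$ of a ZS solution over a state of $T$. As in Ref. [6], we allow finitely many independent seeds with real energies. Rocks and repeated energies are included. Define the formal root $Q=(R+u_0)^{1/2}=-i\partial+\cdots$.

**(IV)** *(a) Isodispersive phases correspond one-to-one to a point of $T$ together with a finite set $\{(\epsilon_j,z_j)\}$, where the $\epsilon_j$ are distinct gap energies and $z_j\in\mathbb C\setminus\{0\}$. They are quasiperiodic. Translation by $(x,t)$ acts as*

$$z_j\mapsto z_je^{-2i\beta_jx-2\Gamma_jt},\qquad \beta_j=\operatorname{Im}\sqrt{-u_0+i\Gamma_j}.\tag{19}$$

*(b) A smooth quasiperiodic potential is an isodispersive phase if and only if it satisfies the local equations*

$$\big(p(L)R\big)_-=\big(p(L)Q\big)_-=0\tag{20}$$

*for some monic polynomial $p$ whose zeros are simple and lie in the gap.*

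*(c) For each isodispersive phase there is a state of $T$ on which every local conserved density has the same spatial mean.*

For (a), Eq. (7) shows that $W^{(n)}G^{-1/2}$ is bounded for any such seeds. Also $G^{-1}\to0$ as $x\to+\infty$, so the asymptotic state is the $C=0$ dressing. A rock seed is a single exponential, and so is an unmixed gap seed. Two seeds at one gap energy span two exponentials.

An exponential seed gives a constant-coefficient $D$, which maps $T$ into itself and exponentials to exponentials. After these seeds have been applied, only mixed lines at distinct energies remain, and (III) gives the one-to-one correspondence. Since $\phi_j\propto\exp(x\sqrt{-u_0+i\Gamma_j})$, Eq. (19) follows. The fields at the origin depend smoothly on $(z_j)\in\mathbb C^N$, which proves quasiperiodicity.

For (b), necessity follows from Eq. (9), because $Q=-i\partial$ on $T$ and $p(L)\partial W=0$.

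Conversely, let a quasiperiodic $\tilde L$ satisfy Eq. (20). Equation (18) gives $p(\tilde L)^2(\tilde L^2-\Delta^2)\ge0$, so any spectrum in the gap consists of isolated eigenvalues of finite multiplicity. These cannot occur, since translates of an eigenfunction by almost periods would form a singular Weyl sequence. Hence (III) applies with the divisor $p_{\tilde L}$ of $p$.

The differential operator $\tilde B=p(\tilde L)\tilde Q$ commutes with $p_{\tilde L}(\tilde L)\tilde R$, so it preserves each line $\mathbb Cy_j$. Its square is $p(\tilde L)$ times the differential operator $p(\tilde L)(\tilde R+u_0)$, and therefore vanishes on $S_\epsilon$ at each zero of $p$. Thus $\tilde By_j=0$, and $B=p(L)Q$ is differential on the underlying irregular background.

At each zero of $p$, the operator $B$ is nilpotent on $S^+_\epsilon$ and commutes with $M$, whose eigenvalues there are the distinct numbers $\pm i\Gamma$. Hence $B$ vanishes on $S^+_\epsilon$. The division rule and partial fractions show that $Q$ is differential. Since $Q^2=M+u_0$ has no first-order term, $Q=-i\partial$. Thus $L$ has constant coefficients and $L^2=(\partial^2+u_0)^2+\Delta^2$, so the background lies in $T$.

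For (c), let $\rho_t+\mathcal J_x=0$, with $\rho$ and $\mathcal J$ polynomial in the fields, their conjugates, and their derivatives. Since $\mathcal J$ is bounded, the spatial mean of $\rho$ is independent of $t$. By Eq. (19), the phase converges to a state of $T$ as $t\to+\infty$, uniformly with all derivatives. The two means therefore coincide.

Reference [6] suggested that higher conserved densities might be needed to characterize the quasiperiodic phases. Result (c) shows that their means cannot distinguish these phases from uniform ones at any order. The information is carried instead by the zeros of $p_L$ and the mixed lines.

In summary, we constructed multi-tsunami solutions on all bounded irregular backgrounds with a gap and determined their long-time behavior. The single turning point of each front and the rotation of the pair potentials hold for any disorder, while the speed on an ergodic background is $\Gamma/\gamma$. The multi-tsunami phases over all these backgrounds were classified by the polynomial $p_L$, and the quasiperiodic isodispersive phases were characterized by local equations.

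We have not treated infinitely many seeds, polynomials $p_L$ with multiple or nonreal zeros, or the general initial-value problem. These remain open.
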